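\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}

\begin{document}

\title[Absence of conical singularities]{On the absence of conical singularities in a three-dimensional free interface problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider minimizers of the Dirichlet energy of a mixture of two conductors plus the area of their interface. In three dimensions, and for every ratio of the conductivities, we prove that the only minimizing cone is the half-space. As a consequence the interface is regular at every point where it is close to some cone at a single small scale. The main tool is a sharp spectral estimate: the first nonzero Neumann eigenvalue of the complement of a convex subset of $S^2$ is at least $3/4$.
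\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, and let $\gamma>0$ and $0<\alpha<\beta$ be given. The object of this paper is the energy
\begin{equation}\label{energy}
\F(E,v;\Omega)=\gamma P(E,\Omega)+\int_\Omega\sigma_E|Dv|^2\,dx,
\end{equation}
where $\sigma_E=\beta$ in $E$ and $\sigma_E=\alpha$ outside $E$. One minimizes \eqref{energy} among pairs with $v$ prescribed on $\partial\Omega$, with or without a constraint on $|E|$. In both cases, by \cite[Theorem 1]{EF}, a minimizer $(E,u)$ is a \emph{$\Lambda$-minimizer} for some $\Lambda\ge0$. This means that
\[
\F(E,u;B)\le\F(E',v;B)+\Lambda|E\Delta E'|
\]
whenever $B\subset\Omega$ is a ball, $E\Delta E'\subset\subset B$ and $v-u\in W^{1,2}_0(B)$. The potential solves
\begin{equation}\label{linear}
\diver(\sigma_EDu)=0,
\end{equation}
and on the smooth part of the interface of a minimizer one has
\begin{equation}\label{EL}
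\gamma H_{\partial E}+(\beta-\alpha)\Big(|D_\tau u|^2+\frac\beta\alpha|\partial_\nu u_\beta|^2\Big)=\text{const},
\end{equation}
where $u_\beta$ is the restriction of $u$ to $E$.

The problem goes back to Ambrosio and Buttazzo \cite{AB} and to Lin \cite{Lin}. Lin proved that the interface is smooth outside a closed $\Ha^{n-1}$-null set, see also \cite{KL}. Fusco and Julin \cite{FJ} and De Philippis and Figalli \cite{DF} showed that this singular set has dimension less than $n-1$. Much less is known about which singularities occur. When $\beta/\alpha$ is close to $1$ the singular set has dimension at most $n-8$ \cite{EF}. In the plane, Larsen \cite{La} proved the regularity of single components, and Lamberti and Lemenant \cite{LL} obtained full regularity for $\beta/\alpha\le4$.

In three dimensions and at large contrast, the natural candidates for singularities are cones. The two terms in \eqref{energy} scale alike when $E$ is a cone and $u$ is homogeneous of degree $1/2$. Moreover, electrified drops develop conical tips of exactly this scaling, the \emph{Taylor cones} \cite{T}, which for dielectrics appear when the ratio of the permittivities exceeds about $17.59$ \cite{LHL,RC}. With this motivation, Fusco and Julin \cite[Theorem 1.1]{FJ} restricted the opening angles and the contrasts for which a circular cone can be critical. This left open whether a minimizer can have a conical singularity. Our first result shows that it cannot.

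\begin{theorem}\label{thm:cones}
Let $n=3$ and let $0<\alpha<\beta$ be arbitrary. If $(E,u)$ is a $\Lambda$-minimizer of $\F$ in $B_1$ and $E$ is a cone with vertex $0\in\partial E$, then $E$ is a half-space.
\end{theorem}

Nothing is assumed on the symmetry, the regularity or the number of components of the cross-section, and $u$ need not be homogeneous.

There is no conflict with the electrostatic cones. In that model the field term in \eqref{EL} has the opposite sign, so the convex phase is the one with the larger coefficient, whereas here it is the one with the smaller coefficient. We also point out that \cite[(1.4)]{FJ} differs from \eqref{EL} in the sign of the normal part of the field term. Equation \eqref{EL} is the one that follows from the first variation formula \cite[Proposition 4.9]{FJ}. For this equation no circular cone is even critical, see Remark \ref{rem:critical}.

The proof of Theorem \ref{thm:cones} rests on the following estimate. We call $K\subset S^2$ a \emph{convex body} if $K\ne S^2$ is closed, has nonempty interior and generates a convex cone.

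\begin{theorem}\label{thm:eigen}
Let $K\subset S^2$ be a convex body. Then the first nonzero Neumann eigenvalue of $S^2\setminus K$ is at least $3/4$. Moreover, if $\sigma=\alpha$ on $K$ and $\sigma=\beta\ge\alpha$ on $S^2\setminus K$, the first nonzero eigenvalue of $-\sigma^{-1}\diver(\sigma\nabla\,\cdot\,)$ on $S^2$ satisfies
\[
\lambda_1\ge\frac34+c_0\,\frac\alpha\beta ,
\]
where $c_0>0$ is an absolute constant.
\end{theorem}

The eigenvalue $3/4$ corresponds to the homogeneity $1/2$. It cannot be improved, and it is attained in the limit by the sphere slit along half of a great circle. Spheres slit along arcs were studied by Lemenant \cite{Le} in connection with the Mumford--Shah functional. For a convex domain itself the sharp Neumann bound is $2$ \cite{Es}. Its proof by Reilly's formula does not apply to the complement, where the boundary term has the wrong sign.

We use Theorem \ref{thm:eigen} after showing that the less conducting phase of a minimizing cone is convex, unless the field is trivial. Connectedness of the cross-section comes from translating one piece of it against the rest. This is the mechanism of Earnshaw's theorem \cite{Ea}, in the form given by Braunbek \cite{Br} for polarizable bodies. It applies to cones in $\R^3$ because the gain grows like the logarithm of the range of scales, while the cost of cutting off the translation stays bounded. Convexity then follows from one-sided minimality, as it does for the components in the plane \cite{La}.

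Theorem \ref{thm:cones} leads to a regularity criterion in which flatness is replaced by closeness to an arbitrary cone. Set
\[
\C(x_0,r)=\frac1{r^4}\int_{\partial^*E\cap B_r(x_0)}|\nu_E\cdot(x-x_0)|^2\,d\Ha^2 .
\]
A point of $\partial E$ is \emph{regular} if near it $\partial E$ is a $C^{1,s}$ surface for all $s<1/2$. For minimizers this surface is then smooth \cite{Lin,FJ}.

\begin{theorem}\label{thm:reg}
Let $n=3$, let $0<\alpha<\beta$ be arbitrary, and let $(E,u)$ be a $\Lambda$-minimizer of $\F$ in $\Omega$. For every $U\subset\subset\Omega$ there is $\eps>0$ such that the following are equivalent for $x_0\in\partial E\cap U$:
\begin{enumerate}
\item[(a)] $x_0$ is regular;
\item[(b)] $(E-x_0)/r_h$ converges in $L^1_{\rm loc}$ to a cone for some sequence $r_h\to0$;
\item[(c)] $\C(x_0,r)<\eps$ for some $r<\eps$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:reg} falls short of full regularity in $\R^3$. No monotonicity formula is known for \eqref{energy} at large contrast, and we do not prove that conical blow-ups always exist. The theorem shows that this is the only remaining obstacle: at a singular point the interface would have to stay at a definite distance from all cones, at all small scales.

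\section{Elastic minima on convex cones}

This section is devoted to Theorem \ref{thm:eigen}. For $A\subset S^2$ we write
\[
Q(v;A)=\int_A\Big(|\nabla v|^2-\frac34v^2\Big)\,d\Ha^2 .
\]
We use the coordinates $x=(\sqrt p\cos\psi,\sqrt p\sin\psi,t)$, with $p=1-t^2$. Then $d\Ha^2=dt\,d\psi$ and $|\nabla v|^2=pv_t^2+v_\psi^2/p$. All our one-dimensional estimates come from the inequality
\begin{equation}\label{riccati}
a\,w'^2\ge-(zw^2)'+\Big(z'-\frac{z^2}a\Big)w^2 ,
\end{equation}
valid for any functions $z$ and $a>0$, which is the expansion of $a(w'+zw/a)^2\ge0$.

We first choose the poles according to the shape of $K$.

\begin{lemma}\label{lem:geom}
After a rotation, every convex body $K\subset S^2$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\{t\le-1/\sqrt2\}\subset K\subset\{t\le0\}$;
\item[(ii)] $\{t=0,\ |\psi|\le\delta\}\subset K\subset\{|\psi|\le\delta\}$ for some $0<\delta<5\pi/17$.
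\end{enumerate}
\end{lemma}

\begin{proof}
Let $K^*=\{\xi\in S^2:\xi\cdot x\ge0\text{ for all }x\in K\}$, so that $K^{**}=K$. Since $K$ has interior points, $K^*$ lies in an open hemisphere. Let $\rho e$, with $|e|=1$ and $\rho>0$, be the point of the Euclidean convex hull of $K^*$ closest to the origin. Then $e\in K^*$ and $\xi\cdot e\ge\rho$ for all $\xi\in K^*$. If $\rho\ge1/\sqrt2$, all points within distance $\pi/4$ of $e$ belong to $K^{**}$, and (i) holds with $e$ as the south pole.

Suppose that $\rho<1/\sqrt2$. Let $m=\xi_1\cdot\xi_2>-1$ be the smallest scalar product of two points of $K^*$. As in Jung's theorem, $\rho e$ is a convex combination of three points of $K^*\cap\{\xi\cdot e=\rho\}$, so $\rho^2\ge m+(1-m)/3$. Hence $m<1/4$. Choose coordinates so that $\xi_{1,2}=(\sin\delta,\mp\cos\delta,0)$ with $0<\delta<\pi/2$. Then $K\subset\{|\psi|\le\delta\}$ and $\cos2\delta=-m>-1/4$, which gives $\delta<5\pi/17$.

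For $\xi\in K^*$ the function $s\mapsto\xi_2\cdot(\xi_1+s\xi)/|\xi_1+s\xi|$ on $[0,\infty)$ is minimal at $s=0$. Therefore $\xi\cdot(\xi_2-m\xi_1)\ge0$. The vector $\xi_2-m\xi_1$ is a positive multiple of $(\cos\delta,\sin\delta,0)$, so this point lies in $K^{**}=K$. By symmetry so does $(\cos\delta,-\sin\delta,0)$, and (ii) follows by convexity.
\end{proof}

The next lemma will be applied on each parallel in case (ii).

\begin{lemma}\label{lem:circle}
Let $0<\delta<5\pi/17$ and $J=[\delta,2\pi-\delta]$. Let $w$ be smooth and $2\pi$-periodic, with $\int_Jw=0$. Then
\begin{equation}\label{full}
\int_0^{2\pi}\Big(w'^2-\frac14w^2\Big)\ge\frac{31}{68}\int_0^{2\pi}w^2 .
\end{equation}
Moreover, let $0\le d_\pm<\pi/2$ with $d_++d_-\le2\delta$, put $\psi_\pm=\pm(\delta-d_\pm)$, and let $A=(-\delta,\psi_-)\cup(\psi_+,\delta)$. Then
\begin{equation}\label{cut}
\int_{J\cup A}\Big(w'^2-\frac14w^2\Big)+\frac12\sum_\pm\tan d_\pm\;w(\psi_\pm)^2\ge\frac38\int_Aw^2 .
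\end{equation}
\end{lemma}

\begin{proof}
Since $\int_0^{2\pi}w=\int_{-\delta}^\delta w$, the inequalities of Wirtinger and Cauchy--Schwarz give
\[
\int_0^{2\pi}w'^2\ge\int_0^{2\pi}w^2-\frac1{2\pi}\Big(\int_{-\delta}^\delta w\Big)^2\ge\Big(1-\frac\delta\pi\Big)\int_0^{2\pi}w^2 .
\]
As $1-\delta/\pi>12/17$, this proves \eqref{full}.

For \eqref{cut} we first show that
\begin{equation}\label{back}
\int_J\Big(w'^2-\frac14w^2\Big)\ge\frac12\tan\frac\delta2\,\big(w(\delta)^2+w(-\delta)^2\big).
\end{equation}
Put $s=\psi-\pi\in[-L,L]$, where $L=\pi-\delta$. It is enough to treat odd and even functions of $s$ separately. For odd $w$, integrate \eqref{riccati} over $(0,L)$ with $a=1$ and $z=-\frac12\cot\frac s2$. An even $w$ has mean zero on $(0,L)$. Hence $\int_0^Lw^2\le\int_0^Lw'^2$ and $w(L)^2=(L^{-1}\int_0^Lsw')^2\le\frac L3\int_0^Lw'^2$. It follows that $\int_0^L(w'^2-\frac14w^2)\ge\frac9{4\pi}w(L)^2$, and $\frac9{4\pi}>\frac12\tan\frac\delta2$.

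Now parametrize one of the two intervals of $A$ by $s\in(0,d)$, starting from its endpoint in $J$. Let $\mu^2=5/8$ and $z=\mu\tan(\mu s-\frac d{8\mu})$. Then $z'-z^2=5/8$. Since $2\mu>1$ and the tangent is convex,
\[
-z(0)=\mu\tan\frac d{8\mu}\le\frac12\tan\frac d4\le\frac12\tan\frac\delta2,\qquad z(d)=\mu\tan\frac d{2\mu}\le\frac12\tan d .
\]
Thus \eqref{riccati} yields
\[
\int_0^dw'^2+\frac12\tan\frac\delta2\;w(0)^2+\frac12\tan d\;w(d)^2\ge\frac58\int_0^dw^2 .
\]
Adding these inequalities for the two intervals to \eqref{back}, we obtain \eqref{cut}.
\end{proof}

We need three more inequalities, whose verification is postponed to the Appendix.

\begin{lemma}\label{lem:oned}
Let $f$ be continuous on $[-1,1]$ and smooth in $(-1,1)$, with $\sqrt p\,f'$ bounded. Then
\begin{align}
\int_0^1\Big[pf'^2-\frac{17}{16}f^2-\frac5{18}\,p\Big(tf'+\frac32f\Big)^2\Big]dt&\ge\frac1{40}\int_0^1f^2dt&&\text{if }f(0)=0,\label{A1}\\
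\int_0^1\Big[pf'^2+\Big(\frac1p-\frac34\Big)f^2\Big]dt&\ge\frac23f(0)^2&&\text{if }f(1)=0,\label{A2}\\
\int_\tau^0\Big[pf'^2-\frac34f^2\Big]dt&\ge-\frac23f(0)^2&&\text{if }-\tfrac1{\sqrt2}\le\tau\le0.\label{A3}
\end{align}
\end{lemma}

In the next proposition it is important that one and the same linear condition works for both $S^2\setminus K$ and $S^2$. This is what allows us to treat all contrasts at once.

\begin{proposition}\label{prop:main}
There is an absolute constant $c_0>0$ with the following property. For every convex body $K$ there is an arc $J$ of a great circle, contained in the closure of $S^2\setminus K$, such that every $v\in C^\infty(S^2)$ with $\int_Jv\,d\Ha^1=0$ satisfies
\[
Q(v;S^2\setminus K)\ge0\qquad\text{and}\qquad Q(v;S^2)\ge c_0\int_{S^2}v^2\,d\Ha^2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Assume that case (i) of Lemma \ref{lem:geom} holds, and let $J$ be the whole equator. Write $v=b(t)+w$, where $b(t)$ is the mean of $v$ on the parallel at height $t$. Then $b(0)=0$, $w$ vanishes at the poles, and $b$ and $w$ are $Q$-orthogonal on each hemisphere.

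The first Dirichlet eigenvalue of a hemisphere and the first nonzero eigenvalue of $S^2$ both equal $2$. Therefore $Q(v;S^2)\ge\frac54\int v^2$ and $Q(b;\{t>0\})\ge0$. By Wirtinger's inequality on the parallels and \eqref{A2},
\[
Q(v;\{t>0\})\ge Q(w;\{t>0\})\ge\frac23\int_0^{2\pi}v(0,\psi)^2\,d\psi .
\]
By convexity, each meridian meets $\{t<0\}\setminus K$ in an interval $(\tau(\psi),0)$ with $\tau(\psi)\ge-1/\sqrt2$. Adding \eqref{A3} on these intervals gives $Q(v;S^2\setminus K)\ge0$.

\medskip\noindent\textbf{Step 2.} Assume now case (ii). Let $J=[\delta,2\pi-\delta]$, identified with an arc of the equator, and note that $2\delta\le\frac5{12}|J|$. Write $v=b(t)+w$, where now
\[
b(t)=\frac1{|J|}\int_Jv(t,\psi)\,d\psi .
\]
Again $b(0)=0$ and $w=O(\sqrt p)$. We claim that $Q(v;\{t>0\}\setminus K)\ge0$. The southern hemisphere is treated in the same way.

Since $v$ is fixed, by approximation from inside we may assume that $K\cap\{t\ge0\}$ is a convex polygon which contains the arc $\{t=0,\,|\psi|\le\delta\}$ and omits the pole. It may reduce to that arc. Then
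\[
K\cap\{t\ge0\}=\big\{|\psi|\le\delta,\ 0\le t/\sqrt p\le h(\psi)\big\},
\]
where $h$ is the minimum of finitely many functions $c_j\cos(\psi-\psi_j)$ that are nonnegative on $[-\delta,\delta]$. In particular $h$ vanishes identically or is strictly concave. Let $\tau=h/\sqrt{1+h^2}$ be the corresponding height, and set $A_t=\{\psi\in(-\delta,\delta):\tau(\psi)<t\}$.

For $t>\max\tau$ we have $A_t=(-\delta,\delta)$. For $0<t<\max\tau$ the set $A_t$ has the form in Lemma \ref{lem:circle}, with lengths $d_\pm(t)$ and endpoints $\psi_\pm(t)$. Suppose that $d_+>0$ and that $h$ is differentiable at $\psi_+$, so that $h'(\psi_+)<0$. The function $c_j\cos(\psi-\psi_j)$ that touches $h$ at $\psi_+$ is nonnegative at $\delta$, that is, $h(\psi_+)\cos d_++h'(\psi_+)\sin d_+\ge0$. The same argument applies at $\psi_-$. Hence, for a.e.\ $t<\max\tau$, we have $d_\pm<\pi/2$ and
\begin{equation}\label{slope}
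\frac{h(\psi_\pm)}{|h'(\psi_\pm)|}\ge\tan d_\pm\qquad\text{whenever }d_\pm>0 .
\end{equation}

\medskip\noindent\textbf{Step 3.} We use the identity
\begin{equation}\label{hardy}
pw_t^2-\frac34w^2=p\Big(w_t+\frac{tw}{2p}\Big)^2-\Big(\frac t2w^2\Big)_t-\frac{w^2}{4p}.
\end{equation}
Since $w(t,\cdot)$ has mean zero on $J$, it gives
\[
\int_J\Big(pv_t^2-\frac34v^2\Big)d\psi\ge|J|\Big(pb'^2-\frac34b^2\Big)-\int_J\Big[\Big(\frac t2w^2\Big)_t+\frac{w^2}{4p}\Big]d\psi .
\]
For $|\psi|<\delta$ we absorb $b'$ into the square in \eqref{hardy}. Setting $g=tb'+\frac32b$, we find
\[
pv_t^2-\frac34v^2=p\Big(w_t+\frac{tw}{2p}+b'\Big)^2-\Big(\frac t2w^2\Big)_t-\frac{w^2}{4p}-gw-\frac34b^2 .
\]
Integrate the term $-(\frac t2w^2)_t$ along the meridians. There is no contribution from the pole or from the equator, and the one from $\partial K$ is
\[
\int_{-\delta}^\delta\frac{\tau(\psi)}2\,w(\tau(\psi),\psi)^2\,d\psi\ge\int_0^{\max\tau}\frac1{2p}\sum_\pm\tan d_\pm\;w(t,\psi_\pm)^2\,dt .
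\]
Here we changed variables on the two monotone branches of $\tau$, where $\tau/|\tau'|=h/(p|h'|)$, and used \eqref{slope}. Adding the term $w_\psi^2/p$, we arrive at
\[
Q(v;\{t>0\}\setminus K)\ge\int_0^1\Big[|J|\Big(pb'^2-\frac34b^2\Big)+\frac{W(t)}p-\int_{A_t}\Big(gw+\frac34b^2\Big)d\psi\Big]dt ,
\]
where $W(t)$ is the left-hand side of \eqref{cut} for $t<\max\tau$, and that of \eqref{full} for $t>\max\tau$.

In both cases $W(t)\ge\frac38\int_{A_t}w^2$ by Lemma \ref{lem:circle}. Moreover $\frac3{8p}w^2-gw\ge-\frac23pg^2$ and $|A_t|\le\frac5{12}|J|$. Therefore, by \eqref{A1},
\[
Q(v;\{t>0\}\setminus K)\ge|J|\int_0^1\Big[pb'^2-\frac{17}{16}b^2-\frac5{18}pg^2\Big]dt\ge\frac{|J|}{40}\int_0^1b^2\,dt .
\]
This proves the claim.

Finally, the same computation with $h\equiv0$ applies to the whole hemisphere. In that case \eqref{full} holds on every parallel, and it leaves the additional term $(\frac{31}{68}-\frac38)\int w^2$. Hence $Q(v;S^2)$ controls both $\int b^2$ and $\int w^2$, and so it controls $\int v^2$.
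\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
By density, Proposition \ref{prop:main} holds for all $v\in W^{1,2}(S^2)$ whose trace has mean zero on $J$. Functions in $W^{1,2}(S^2\setminus K)$ extend to $S^2$, since $\partial K$ is Lipschitz. So the first assertion follows from the min-max principle. For the second, on the same subspace of codimension one we have
\[
\int_{S^2}\sigma\Big(|\nabla v|^2-\frac34v^2\Big)=(\beta-\alpha)\,Q(v;S^2\setminus K)+\alpha\,Q(v;S^2)\ge c_0\frac\alpha\beta\int_{S^2}\sigma v^2 .\qedhere
\]
\end{proof}

\begin{remark}
The constant $3/4$ is optimal in both statements. Let $K=\{|\psi|\le\delta\}$. Use the test function $p^{1/4}\cos(\psi/2)$ on $\{\delta<\psi<2\pi-\delta\}$, interpolated linearly in $\psi$ across $K$. It is odd in $x_2$, and its Rayleigh quotient tends to $3/4$ if we let first $\alpha/\beta\to0$ and then $\delta\to0$. The order of the coefficients matters too: the cones of \cite{LHL,RC} have the eigenvalue $3/4$ when the larger coefficient is on $K$.
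\end{remark}

\section{Taylor cones}

From now on $n=3$. We choose the representative of $E$ for which $\partial E=\overline{\partial^*E}$, and we set
\[
\E(x,r)=\min_{|\nu|=1}\frac1{2r^2}\int_{\partial E\cap B_r(x)}|\nu_E-\nu|^2\,d\Ha^2,\qquad\D(x,r)=\frac1{r^2}\int_{B_r(x)}|Du|^2\,dy .
\]
The following facts about $\Lambda$-minimizers are proved in \cite[Section 4]{FJ}, see Theorem 4.3, Proposition 4.4, Lemma 4.6 and the proof of Theorem 1.2 there.
\begin{enumerate}
\item[(F1)] For $U\subset\subset\Omega$ there is $C$ such that $\F(E,u;B_r(x))\le Cr^2$ whenever $B_r(x)\subset U$.
\item[(F2)] The set of points of $\partial E$ that are not regular is closed in $\Omega$ and $\Ha^2$-null. In particular $\Ha^2(\partial E\setminus\partial^*E)=0$.
\item[(F3)] Let $(E_h,u_h)$ be $\Lambda_h$-minimizers with bounded energies and $\Lambda_h\to0$. After adding constants to $u_h$, a subsequence converges to a $0$-minimizer $(E,u)$. More precisely, $E_h\to E$ in $L^1_{\rm loc}$, the perimeter measures converge weakly$^*$, $u_h\to u$ in $W^{1,2}_{\rm loc}$, and limits of points of $\partial E_h$ lie in $\partial E$.
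\item[(F4)] For $U\subset\subset\Omega$ there is $\eps_0>0$ such that $x\in\partial E$ is regular if $B_r(x)\subset U$ and $\E(x,r)+\D(x,r)+r<\eps_0$.
\end{enumerate}
We call $(E,u)$ an \emph{entire minimizer} if it is a $0$-minimizer in $\R^3$, $0\in\partial E$, and $\D(0,r)$ is bounded for $0<r<\infty$. Let $x_h\in\partial E\cap U$ and $r_h\to0$. By (F1) and (F3), the pairs
\begin{equation}\label{blowup}
E_h=\frac{E-x_h}{r_h},\qquad u_h(x)=\frac{u(x_h+r_hx)-c_h}{\sqrt{r_h}}
\end{equation}
converge, for suitable constants $c_h$ and up to a subsequence, to an entire minimizer.

In the next three lemmas $(E,u)$ is an entire minimizer and $E$ is a cone. We denote by $F$ the set of points $x$ such that $|B_r(x)\setminus E|>0$ for all $r>0$, and we put $K=F\cap S^2$. Then $F$ is a closed cone which agrees a.e.\ with $\R^3\setminus E$, and $\partial F=\partial E$. Since $|\partial F|=0$, the set $K$ is the closure of its interior. It is neither empty nor all of $S^2$. We let $\sigma$ be the restriction of $\sigma_E$ to $S^2$.

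\begin{lemma}\label{lem:homog}
Up to an additive constant, $u(r\omega)=r^{1/2}v(\omega)$, where $v\in W^{1,2}(S^2)$ satisfies $-\diver(\sigma\nabla v)=\frac34\sigma v$.
\end{lemma}

\begin{proof}
Let $\phi_k$ be an orthonormal basis of $L^2(S^2,\sigma)$ made of eigenfunctions, with eigenvalues $s_k(s_k+1)$ and $s_k\ge0$. By \eqref{linear}, the function $f_k(r)=\int_{S^2}\sigma\,u(r\,\cdot)\,\phi_k$ solves $(r^2f_k')'=s_k(s_k+1)f_k$. Thus $f_k=a_kr^{s_k}+b_kr^{-1-s_k}$. For all $r>0$ we have
\[
\int_0^r\rho^2f_k'(\rho)^2\,d\rho\le\int_{B_r}\sigma_E|Du|^2\,dx\le Cr^2 .
\]
This forces $b_k=0$, and $a_k=0$ unless $s_k\in\{0,1/2\}$.
\end{proof}

\begin{lemma}\label{lem:conn}
If $u$ is not constant, then $K$ is connected.
\end{lemma}

\begin{proof}
Suppose that $K=K_1\cup K_2$ with $K_1,K_2$ compact, nonempty and disjoint. Let $F_1,F_2$ be the corresponding closed cones. Both have interior points. We take $u$ homogeneous of degree $1/2$ and write $\kappa=\beta-\alpha$, so that \eqref{linear} reads $\beta\Delta u=\kappa\diver(\chi_FDu)$.

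Since $3/4$ is not an eigenvalue of the round sphere, $\Delta_{S^2}+\frac34$ is an isomorphism from $W^{1,2}(S^2)$ onto its dual. Hence there are unique $1/2$-homogeneous functions $u_j\in W^{1,2}_{\rm loc}$ such that
\begin{equation}\label{split}
\beta\Delta u_j=\kappa\diver(\chi_{F_j}Du)\qquad\text{in }\R^3\setminus\{0\},\quad j=1,2 .
\end{equation}
By uniqueness $u=u_1+u_2$. Note that $u_j$ is harmonic outside $F_j$.

\medskip\noindent\textbf{Step 1.} We translate $F_1$ together with the potential it generates. Fix $R>1$ and let $U=B_{3R}\setminus\overline B_{1/3}$. Take a smooth function $\eta$ supported in $\{1/2\le|x|\le2R\}$, with $\eta=1$ on $B_R\setminus B_1$ and $|\eta|+|x||D\eta|\le C$. For small $y\in\R^3$ set
\[
\Phi_y(x)=x+\eta(x)y,\qquad F_y=\Phi_y(F_1)\cup F_2,\qquad w_y=u_1\circ\Phi_y^{-1},\qquad\zeta=w_y-u_1 .
\]
The two pieces of $F_y$ meet only at the origin. We compare $(E,u)$ with $(\R^3\setminus F_y,\,w_y+u_2)$, noting that $w_y+u_2=u+\zeta$. Testing \eqref{split} for $j=2$ with $\zeta$ gives $\beta\int Du_2\cdot D\zeta=\kappa\int_{F_2}Du\cdot D\zeta$. Hence the difference of the two energies equals
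\[
I(y)-I(0)-\kappa\int_{F_2}|D\zeta|^2\,dx ,
\]
where
\[
I(y)=\gamma P(\Phi_y(F_1),U)+\beta\int_U|Dw_y|^2\,dx-\kappa\int_{\Phi_y(F_1)\cap U}|Dw_y+Du_2|^2\,dx .
\]
By minimality, $I$ has a local minimum at $y=0$.

Let $M=D\Phi_y=\mathrm{Id}+y\otimes D\eta$, and let $J_\tau\Phi_y$ be the tangential Jacobian. Changing variables,
\begin{align*}
I(y)={}&\gamma\int_{\partial^*F_1\cap U}J_\tau\Phi_y\,d\Ha^2+\beta\int_U|M^{-T}Du_1|^2\det M\,dx\\
&-\kappa\int_{F_1\cap U}\big|M^{-T}Du_1(x)+Du_2(x+\eta(x)y)\big|^2\det M\,dx .
\end{align*}
Near $F_1\setminus\{0\}$ the function $u_2$ is harmonic, and $|D^ku_2|\le C_k|x|^{1/2-k}$ on $F_1$. So $I$ is smooth, and $\Delta I(0)\ge0$.

On the two shells $B_1\setminus B_{1/2}$ and $B_{2R}\setminus B_R$, the second $y$-derivatives at $y=0$ are bounded by $C|x|^{-2}$ for the surface integrand and by $C(|x|^{-2}|Du_1|^2+|x|^{-3})$ for the bulk integrands. By homogeneity, their contribution to $\Delta I(0)$ is bounded independently of $R$. In $B_R\setminus B_1$ we have $M=\mathrm{Id}$, and on $F_1$, since $u_2$ is harmonic,
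\[
\Delta_y\big|Du_1(x)+Du_2(x+y)\big|^2\Big|_{y=0}=2|D^2u_2(x)|^2 .
\]
The right-hand side is homogeneous of degree $-3$. Therefore
\[
0\le\Delta I(0)\le C-2\kappa\log R\int_{K_1}|D^2u_2|^2\,d\Ha^2 .
\]
Letting $R\to\infty$, we find $D^2u_2=0$ in the interior of $F_1$. By homogeneity $u_2=0$ there. Exchanging the roles of the two cones, $u_1=0$ in the interior of $F_2$.

\medskip\noindent\textbf{Step 2.} Now $\chi_{F_1}Du=\chi_FDu_1$ a.e., so by \eqref{split} the function $u_1$ solves \eqref{linear} away from the origin. Let $G$ be the set obtained by removing from $\R^3$ the origin and the points of $\partial E$ that are not regular. By (F2), $G$ is open, connected and of full measure. Let $Z$ be the set of points of $G$ near which $u_1$ vanishes identically. It is open and nonempty.

We show that $Z$ is closed in $G$. Off $\partial E$ this follows from analyticity. If a regular point of $\partial E$ lies in $\overline Z$, then near it $u_1$ vanishes on one side of the interface. There $\sigma_EDu_1$ is a constant multiple of $Du_1$, so $u_1$ is harmonic near the point and vanishes on both sides. Thus $Z=G$ and $u_1\equiv0$. Likewise $u_2\equiv0$, so $u\equiv0$, a contradiction.
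\end{proof}

\begin{lemma}\label{lem:convex}
If $K$ is connected, then it is a convex body.
\end{lemma}

\begin{proof}
Enlarging $F$ while keeping $u$ fixed does not increase the Dirichlet energy, so by minimality it cannot decrease the perimeter. For a bounded set $T$ of finite perimeter which is disjoint from $F$, this means that
\begin{equation}\label{outward}
\Ha^2(\partial^*T\cap\partial^*F)\le\Ha^2(\partial^*T\setminus\partial^*F).
\end{equation}

\medskip\noindent\textbf{Step 1.} Let $B\subset S^2$ be a closed disc of small radius $\rho$, and let $N$ be a connected component of $K\cap B$. We claim that $N$ is convex.

Otherwise there is a geodesic segment $[a,b]\subset B$ which meets $N$ exactly at its two endpoints. By Janiszewski's theorem, two continua in $S^2$ with disconnected intersection separate $S^2$ \cite[\S61]{Ku}. Hence $S^2\setminus(N\cup[a,b])$ has a component $V\subset B$. An arc does not separate the sphere, so $\partial V$ meets $N$. If $V$ were contained in $K$, it would then be contained in $N$, which is absurd. So $V\setminus K$ is a nonempty open set.

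Choose coordinates with $a=(0,0,1)$ and $[a,b]\subset\{x_2=0\}$, such that $S=(V\setminus K)\cap\{x_2>0\}$ is nonempty. Then $\partial S\subset\partial K\cup\{x_2=0\}$. The open cone $\widehat S$ over $S$ lies in $\{|x_1|,|x_2|\le3\rho x_3\}$. Define
\[
\varphi(x)=x_2-x_3^2+2x_1^2,\qquad T=\widehat S\cap\{\varphi>0\},\qquad X=\frac{D\varphi}{|D\varphi|}.
\]
The set $T$ is open and disjoint from $F$, and it contains an initial segment of each ray of $\widehat S$. On $\widehat S$ we have $x_3^2-2x_1^2\ge x_3^2/2$, so $T\subset\{x_3<6\rho\}$. Consequently $\diver X=2+O(\rho^2)>0$ in $T$.

Moreover $\partial T\subset\partial F\cup\{\varphi=0\}$, so $T$ has finite perimeter. By (F2), $\Ha^2$-almost every point of $\partial^*T\setminus\partial^*F$ lies in $\{\varphi=0\}$, and there the outer normal of $T$ is $-X$. The divergence theorem gives
\[
0<\int_T\diver X\,dx\le\Ha^2(\partial^*T\cap\partial^*F)-\Ha^2(\partial^*T\setminus\partial^*F),
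\]
contradicting \eqref{outward}.

\medskip\noindent\textbf{Step 2.} Every $z\in K$ has a convex neighbourhood relative to $K$. Indeed, let $B$ be centred at $z$ and so small that $K\not\subset B$. Since $K$ is a continuum, each component of $K\cap B$ reaches $\partial B$. Suppose that $m\ge2$ of these components meet the concentric disc of radius $\rho/2$. Each of them meets every concentric circle of radius between $\rho/2$ and $\rho$, and none of these circles is contained in $K$. So each circle contains at least $m$ points of $\partial K$, whence $m\rho\le C\Ha^1(\partial K)$. This length is finite because the cone $\partial F$ has locally finite area. Thus only finitely many components meet the smaller disc. The one containing $z$ is therefore a neighbourhood of $z$ in $K$, and it is convex by Step 1.

\medskip\noindent\textbf{Step 3.} We conclude by Tietze's classical argument. Since $K$ is connected and locally convex, any two interior points of $K$ are joined by a shortest curve in $K$, and this curve is an arc of a great circle. It stays in the interior of $K$, because a segment in a convex set which starts from an interior point can reach the boundary only at its other end. An arc longer than $\pi$ can be shortened by an arbitrarily small deformation, so our arc has length at most $\pi$. As the interior of $K$ is dense in $K$, the lemma follows.
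\end{proof}

\begin{proposition}\label{prop:liouville}
If $(E,u)$ is an entire minimizer and $E$ is a cone, then $u$ is constant and $E$ is a half-space.
\end{proposition}

\begin{proof}
Suppose that $u$ is not constant. By Lemma \ref{lem:homog}, $3/4$ is an eigenvalue of the operator $-\sigma^{-1}\diver(\sigma\nabla\,\cdot\,)$. By Lemmas \ref{lem:conn} and \ref{lem:convex}, $K$ is a convex body. This contradicts Theorem \ref{thm:eigen}. So $u$ is constant and $E$ minimizes the perimeter. A perimeter minimizing cone in $\R^3$ with $0\in\partial E$ is a half-space \cite[Chapter 28]{M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
The rescalings \eqref{blowup} with $x_h=0$ converge, along a subsequence, to an entire minimizer whose set is the given cone. The conclusion follows from Proposition \ref{prop:liouville}.
\end{proof}

\begin{remark}\label{rem:critical}
If the cross-section is bounded by a single smooth closed curve, minimality is not needed. Let $E$ be such a cone, let $u\in W^{1,2}(B_1)$ solve \eqref{linear}, and assume \eqref{EL} away from the vertex. Multiplying \eqref{EL} by $|x|$ and letting $|x|\to0$, we get $H_{\partial E}\le0$. So $K$ is locally convex, hence convex. Theorem \ref{thm:eigen} and the expansion in Lemma \ref{lem:homog} give $\int_{B_r}|Du|^2\le Cr^{1+2s}$ for some $s>1/2$. The gradient estimate at a smooth interface then yields $|Du|\le C|x|^{s-1}$ near the vertex, and \eqref{EL} forces $H_{\partial E}=0$. In particular, no circular cone other than the half-space is critical, whatever the angle and the contrast.
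\end{remark}

\section{Regularity of minimizers}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Clearly (a) implies (b). Assume (b). By (F3) the perimeter measures of the rescaled sets converge to that of a cone, on which $\nu\cdot x=0$. By Reshetnyak's continuity theorem $\C(x_0,r_h)\to0$, so (c) holds for every $\eps>0$.

It remains to find $\eps$ such that (c) implies (a). If there is none, there are points $x_h\in\partial E\cap U$ which are not regular, and radii $r_h\to0$, such that $\C(x_h,r_h)\to0$. Let $(E_\infty,u_\infty)$ be an entire minimizer obtained as a limit of \eqref{blowup}. By lower semicontinuity, the Cauchy--Schwarz inequality and (F1),
\[
\int_{\partial^*E_\infty\cap B_1}|x\cdot\nu_{E_\infty}|\,d\Ha^2\le\liminf_{h\to\infty}C\,\C(x_h,r_h)^{1/2}=0 .
\]
Thus $x\cdot D\chi_{E_\infty}=0$ in $B_1$, and $E_\infty$ coincides with a cone in $B_1$.

Rescaling $(E_\infty,u_\infty)$ at the origin along a suitable sequence $\rho_j\to0$, we obtain an entire minimizer whose set is this cone. By Proposition \ref{prop:liouville} the cone is a half-space and the limit potential is constant. Hence the pair $(E_\infty,u_\infty)$ satisfies $\E(0,\rho_j)=0$ and $\D(0,\rho_j)\to0$.

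Let $\eps_0$ be given by (F4) for a neighbourhood of $\overline U$, and fix $j$ such that $\D(0,\rho_j)<\eps_0/2$. By the convergence in (F3), for large $h$ the pair $(E,u)$ satisfies
\[
\E(x_h,\rho_jr_h)+\D(x_h,\rho_jr_h)+\rho_jr_h<\eps_0 .
\]
So $x_h$ is regular, a contradiction.
\end{proof}

\begin{remark}
A point $x_0\in\partial E$ is regular as soon as one of the two phases is star-shaped with respect to $x_0$ near that point. Indeed, let $x_0=0$. The field $x/|x|^3$ is divergence free, so its flux through $\partial^*E\cap(B_r\setminus B_s)$ is a difference of two solid angles. If $x\cdot\nu_E$ has constant sign, it follows that $|x\cdot\nu_E|/|x|^3$ is integrable on $\partial^*E$ near the origin. Hence $\C(0,r)\to0$. In particular, a minimizer in $\R^3$ is smooth wherever one of its phases is locally convex.
\end{remark}

\section{Appendix}

It remains to check the explicit inequalities used in Section 2.

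\begin{proof}[Proof of Lemma \ref{lem:oned}]
An integration by parts gives
\[
\int_0^1p\Big(tf'+\frac32f\Big)^2dt=\int_0^1\Big[pt^2f'^2+\Big(\frac34+\frac94t^2\Big)f^2\Big]dt .
\]
So the left-hand side of \eqref{A1} equals $\int_0^1(af'^2-Vf^2)\,dt$, where
\[
a=(1-t^2)\Big(1-\frac5{18}t^2\Big),\qquad V=\frac{61}{48}+\frac58t^2 .
\]
Let $G=t+t^3/5$. Then $aG'=1-\frac{61}{90}t^2-\frac{22}{45}t^4+\frac16t^6$, and on $[0,1]$
\[
-(aG')'-VG=\frac t{720}\,\big(61+775t^2-810t^4\big)\ge\frac{26}{720}\,t\ge\frac G{40}.
\]
We integrate \eqref{riccati} with $z=-aG'/G$, for which $z'-z^2/a=-(aG')'/G$. The boundary terms vanish because $f(0)=0$ and $a(1)=0$. This proves \eqref{A1}.

For \eqref{A2} we take $a=p$ and $z=\frac23+\frac t4+\frac{t^2}{12}$. Since $1-z=(1-t)(4+t)/12$, we compute
\[
z'+\frac{1-z^2}p-\frac34=\frac{8-16t+31t^2+t^3}{144(1+t)}>0\qquad\text{on }[0,1).
\]
Integrating \eqref{riccati} over $(0,1)$ leaves the boundary term $z(0)f(0)^2=\frac23f(0)^2$.

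For \eqref{A3} we take $a=p$ and $z=\frac34s+\frac38s^3$, where $s=t+1/\sqrt2\in[0,1/\sqrt2]$. Then $2p=1+2\sqrt2s-2s^2$, and
\[
z'-\frac{z^2}p-\frac34=\frac{9s^3}{16p}\Big(2\sqrt2-3s-\frac{s^3}4\Big)\ge0 .
\]
Moreover $z\ge0$, and at $t=0$ we have $z=\frac{15}{16\sqrt2}<\frac23$. Integrating \eqref{riccati} over $(\tau,0)$ completes the proof.
\end{proof}

\end{document}
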